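\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Exact relations among $\Psi$ and $\Upsilon$ rapidity distributions in
$\sqrt{s_{NN}}$=8.16 TeV p-Pb collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive differential rapidity cross sections for $\Psi$ and $\Upsilon$
production in p-Pb collisions, with a state-dependent dissociation factor
solved exactly for an arbitrary history of the medium. The heavy pair obeys
the leading-order color singlet dipole equation, with a binding potential
whose shape is fixed by the leptonic widths. Within this model the parton
distributions, the energy loss, the transport coefficient and the
hydrodynamic evolution can all be eliminated. The measured $2S/1S$ double
ratio then gives a sharp lower limit on the final-state loss of the ground
state: a charmonium double ratio of 0.7 requires a $J/\Psi$ loss of at least
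9.6\%. It also bounds the $\Upsilon(3S)$ rapidity distribution from both
sides. For log-concave fluctuations of the opacity and a double ratio above
0.8, the bounds are within 7\% of their midpoint, feed-down included.
\end{abstract}
\noindent
PACS Indices: 12.38.Mh, 14.40.Pq, 24.85.+p, 25.75.-q

\section{Introduction}

Kisslinger\cite{lsk17} estimated $d\sigma/dy$ for $J/\Psi$, $\Psi(2S)$ and
$\Upsilon(1S,2S,3S)$ in p-Pb collisions at 8 TeV from the color octet model,
treating $\Psi(2S)$ and $\Upsilon(3S)$ as mixed hybrids. Nuclear modification
and dissociation entered through one constant, $R^E_{pPb}\simeq0.8$, for all
states and rapidities. The double ratios
\begin{equation}
D_n(y)=\frac{[d\sigma_{nS}/d\sigma_{1S}]_{pPb}}
{[d\sigma_{nS}/d\sigma_{1S}]_{pp}}
\end{equation}
are then equal to one. LHCb has since found that the excited states are more
suppressed than the ground states at 8.16 TeV\cite{lhcbU,lhcbP}. For
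$\Upsilon(3S)$ it could measure only integrated cross sections.

Current calculations attribute this difference to
comovers\cite{ferreiro,fl18}, soft color exchanges\cite{ma}, or a short-lived
plasma. The most complete ones for bottomonium combine nuclear parton
distributions and coherent energy loss with a numerical solution of a
Lindblad equation\cite{stv} or a rate equation\cite{twvr}. Both approaches
have been extended to oxygen collisions\cite{bmv,twvrO}. Their results depend
on the transport coefficients, the hydrodynamic background, and the points at
which the interaction is switched on and off.

Here we obtain relations among the cross sections that depend on none of
these inputs. For directly produced states they are
\begin{equation}
\label{main}
\langle S_{1S}\rangle\le\left(\frac{1+\sqrt{D_2}}{2}\right)^{2\nu},
\qquad D_2^2\le D_3\le D_2\le1 ,
\end{equation}
where $\langle S_{1S}\rangle$ is the mean dissociation factor of the ground
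state and $\nu$ is the measured $2S/1S$ ratio of $M^2\Gamma_{ee}$. They hold
in every rapidity bin, to all orders in the opacity, and for arbitrary
event-by-event fluctuations. They are exact for the model of Sec.~2 and are
not theorems of QCD.

The closest earlier method is that of Kopeliovich and Zakharov\cite{kz}, who
propagated a charm pair in an oscillator with an imaginary $r^2$ term. It was
applied to a hot medium in Ref.~\cite{kpss}. The solvability of the
oscillator with an added $1/r^2$ term is also well known\cite{dff,perelomov}.
To our knowledge Eq.~(\ref{main}), its extension to feed-down, and the time
bound of Sec.~3 are new.

Sec.~2 solves the evolution and treats $J/\Psi$ and $\Upsilon(1S)$. Sec.~3
treats the excited states, compares with experiment, and estimates the model
error.

\section{$J/\Psi$ and $\Upsilon(1S)$ production in p-Pb collisions at
8.16 TeV}

We write the rapidity distribution of a state $\Phi$ as
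\begin{equation}
\label{xs}
\frac{d\sigma_{pPb\to\Phi}}{dy}=208\,R_{\rm cold}(y)\,
\langle S_\Phi\rangle\,\frac{d\sigma_{pp\to\Phi}}{dy}.
\end{equation}
The factor $R_{\rm cold}$ contains shadowing, energy loss and momentum
broadening. The dissociation factor $S_\Phi$ is the yield after a given
medium history divided by the vacuum yield. The brackets average over impact
parameter, production point, $p_T$ and medium fluctuations at fixed $y$. We
make four assumptions.

\begin{enumerate}
\item $R_{\rm cold}$ and the averaging weight are common to all states of one
flavor, and are otherwise arbitrary. The p-p reference has no medium.

\item The pair starts at $t=0$ as a color singlet of zero size. This is the
limit of the compact Gaussian used in the numerical work\cite{bmv}.

\item The pair obeys the leading-order Lindblad equation of potential
nonrelativistic QCD\cite{besv}, without the return of octet pairs to the
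singlet. That return starts at order $\kappa^2/(N_c^2-1)$, where $\kappa$ is
the momentum diffusion coefficient. We set the dispersive coefficient
$\gamma$ to zero, the central value in Ref.~\cite{bmv}. The singlet then
evolves with $H-i\kappa(t)r^2/2$. The function $\kappa(t)\ge0$ is arbitrary
and vanishes after some time $\tau$.

\item In partial wave $l$ the potential, with the centrifugal term included,
is $\mu\omega^2r^2/2+(\nu_l-\frac12)(\nu_l-\frac32)/(2\mu r^2)$, where
$\mu=m/2$. The reduced radial function is $r^{\nu_l-1/2}\phi(r)$, with $\phi$
smooth and even. We write $\nu_0=\nu>0$ and allow any $\nu_1\ge\nu$.
\end{enumerate}
The ordinary oscillator has $\nu=3/2$. A smaller $\nu$ represents the
short-range attraction.

The S-wave equation is
\begin{equation}
\label{schr}
i\partial_t\phi=-\frac1{2\mu}\left(\partial_r^2+\frac{2\nu-1}{r}\partial_r
\right)\phi+\frac{\mu}{2}(\omega^2-2i\omega k)r^2\phi,
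\qquad k=\frac{\kappa(t)}{2\mu\omega},
\end{equation}
with measure $r^{2\nu-1}dr$. Let $\xi=\mu\omega r^2$ and $j=n-1$. The vacuum
$nS$ state has energy $(2j+\nu)\omega$ and wave function
\begin{equation}
\phi_j=e^{-\xi/2}\frac{L_j^{\nu-1}(\xi)}{L_j^{\nu-1}(0)},\qquad
\int_0^\infty\phi_j^2\,\xi^{\nu-1}d\xi=\frac{\Gamma(\nu)\,j!}{(\nu)_j},
\end{equation}
where $(\nu)_j=\Gamma(\nu+j)/\Gamma(\nu)$. The squared couplings of the
normalized states to a local current, which are proportional to
$M^2\Gamma_{ee}$, are therefore in the ratio $1:\nu:\nu(\nu+1)/2$. Their mean
square radii are $(2j+\nu)/\mu\omega$.

The widths\cite{pdg} are $\Gamma_{ee}=5.53$, 2.33 keV for $J/\Psi$,
$\Psi(2S)$ and 1.340, 0.612, 0.443 keV for $\Upsilon(1S,2S,3S)$. The $2S/1S$
ratios give
\begin{equation}
\nu_\Psi=0.597,\qquad \nu_\Upsilon=0.513 .
\end{equation}
Table~\ref{wf} shows that this one input per flavor reproduces the
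$\Upsilon(3S)$ width and the relative sizes much better than the Coulomb
potential of Refs.~\cite{stv,bmv}. Neither potential reproduces the level
spacings.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Eq.~(\ref{schr}) & Coulomb & Reference value\\
\hline
$M^2\Gamma_{ee}$, $\Upsilon(2S)/\Upsilon(1S)$ & input & 0.125 & 0.513\\
$M^2\Gamma_{ee}$, $\Upsilon(3S)/\Upsilon(1S)$ & 0.388 & 0.037 & 0.396\\
$\langle r^2\rangle$, $\Upsilon(2S)/\Upsilon(1S)$ & 4.9 & 14 & 4.7\\
$\langle r^2\rangle$, $\Upsilon(3S)/\Upsilon(1S)$ & 8.8 & 69 & 10.6\\
$\langle r^2\rangle$, $\Psi(2S)/(J/\Psi)$ & 4.4 & 14 & 4.1\\
$(M_{3S}-M_{2S})/(M_{2S}-M_{1S})$, $\Upsilon$ & 1 & 0.19 & 0.59\\
\hline
\end{tabular}
\caption{Vacuum properties. Reference widths and masses are
measured\cite{pdg}. Reference radii are those of the Buchm\"uller-Tye
potential\cite{bt}: about 0.23, 0.50, 0.75 fm for $\Upsilon$ and 0.42,
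0.85 fm for $\Psi$.}
\label{wf}
\end{table}

Substitution shows that Eq.~(\ref{schr}) is solved by
\begin{equation}
\label{gauss}
\phi\propto f^{-\nu}\exp\left(\frac{i\mu\dot f r^2}{2f}\right),\qquad
\ddot f+(\omega^2-2i\omega k)f=0 .
\end{equation}
The point source is $\dot f(0)=1$, $f(0)=-i\epsilon$ with $\epsilon\to0^+$.
Define $u=\dot f+i\omega f$ and $v=\dot f-i\omega f$. Then
\begin{equation}
\label{uv}
\dot u=i\omega u+k(u-v),\qquad \dot v=-i\omega v+k(u-v),\qquad u(0)=v(0)=1 .
\end{equation}
To project on $\phi_j$ we use the Laplace transform
\begin{equation}
\label{laplace}
\int_0^\infty\xi^{\nu-1}e^{-s\xi}\frac{L_j^{\nu-1}(\xi)}{L_j^{\nu-1}(0)}d\xi
=\Gamma(\nu)\,s^{-\nu}\left(\frac{s-1}{s}\right)^j ,
\end{equation}
with $s=u/(2i\omega f)$ and $s-1=v/(2i\omega f)$. The amplitude is a constant
times $u^{-\nu}(v/u)^j$. In vacuum $|u|=|v|=1$. Equation~(\ref{uv}) does not
contain $\nu$, so the same $u$ and $v$ describe the P waves. Hence
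\begin{equation}
\label{geom}
S_{nS}=|u|^{-2\nu}x^{n-1},\qquad S_{nP}=p\,S_{nS},\qquad
x=\left|\frac vu\right|^2,\qquad p=|u|^{-2(\nu_1-\nu)},
\end{equation}
evaluated at $t=\tau$. The whole history of the medium enters all these
states through two numbers, $|u|$ and $|v|$.

These two numbers are constrained. With $\chi=\arg(u/v)$, Eq.~(\ref{uv})
gives
\begin{align}
\frac{d}{dt}(|u|^2-|v|^2)&=2k|u-v|^2,\\
\frac{d}{dt}(|u|+|v|)&=k(1+\cos\chi)(|u|-|v|).
\end{align}
The first equation implies $|u|\ge|v|$. The second then shows that $|u|+|v|$
never decreases. (At almost every time with $v=0$ its derivative is
$k|u|\ge0$.) Thus $|u|+|v|\ge2$ and $|u|\ge1$, so that
\begin{equation}
\label{event}
0\le x\le1,\qquad 0<p\le1,\qquad
S_{1S}\le F(x)\equiv\left(\frac{1+\sqrt x}{2}\right)^{2\nu}.
\end{equation}

To average over events, define
$E[X]=\langle S_{1S}X\rangle/\langle S_{1S}\rangle$. By Eqs.~(\ref{xs}) and
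(\ref{geom}), $D_2=E[x]$. The function $1/F$ is convex, being a convex
decreasing function of the concave function $\sqrt x$. Jensen's inequality
gives
\[
\frac1{\langle S_{1S}\rangle}=E\left[\frac1{S_{1S}}\right]
\ge E\left[\frac1{F(x)}\right]\ge\frac1{F(D_2)} .
\]
The $J/\Psi$ and $\Upsilon(1S)$ cross sections therefore satisfy
\begin{equation}
\label{ground}
\frac{d\sigma_{pPb\to1S}}{dy}\le208\,R_{\rm cold}(y)
\left(\frac{1+\sqrt{D_2(y)}}{2}\right)^{2\nu}\frac{d\sigma_{pp\to1S}}{dy}.
\end{equation}

For direct production this bound cannot be improved. Take a short pulse at
$\omega t=\pi/2$ with $\int k\,dt=K\le1/2$. The difference $u-v=2i$ is
constant during the pulse, which leaves $u=i(1+2K)$ and $v=-i(1-2K)$. Then
$|u|+|v|=2$, so equality holds, and $x$ covers $[0,1]$ as $K$ varies.

We next show that Eq.~(\ref{ground}) holds for the measured prompt yields,
which include feed-down. For these yields $S_{nS}$ is multiplied by a factor
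$h_n$, and $x$ is replaced by $x'=xh_2/h_1$. The Jensen argument is unchanged
provided
\begin{equation}
\label{need}
h_1F(x)\le F(x').
\end{equation}
For charmonium $h_2=1$. Also $h_1$ is a weighted mean of 1, $p$ and $x$, so
$h_1\le1$. Equation~(\ref{need}) follows for any feed-down fractions.

For bottomonium we use the low-$p_T$ fractions of Ref.~\cite{fl18}:
\begin{align}
h_1&=0.70+0.15p+0.08x+0.05px+0.01x^2+0.01px^2,\nonumber\\
h_2&=0.63+0.30p+0.04x+0.03px,\label{h}\\
h_3&=0.60+0.40p.\nonumber
\end{align}
The terms of $h_1$ come from $1S,1P,2S,2P,3S,3P$ in that order, and similarly
for $h_2$ and $h_3$. If $h_2\ge h_1$, Eq.~(\ref{need}) is immediate.
Otherwise $F(x')\ge(h_2/h_1)^\nu F(x)$, and it suffices to show
$h_2\ge h_1^{1+1/\nu}$. Put $\delta=1-h_1\in[0,0.3]$. Comparing $1-h_2$ with
$1-h_1$ term by term gives $h_2\ge1-2\delta$. The convex function
$(1-\delta)^{1+1/\nu}$ equals $1-2\delta$ at $\delta=0$ and is smaller at
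$\delta=0.3$, where $0.35<0.40$. It therefore lies below $1-2\delta$ on the
whole interval, which proves Eq.~(\ref{need}).

Table~\ref{bound} lists the bound. Charmonium double ratios of 0.7 to 0.5,
the size found by ALICE at 5.02 TeV\cite{alice}, imply a minimum final-state
$J/\Psi$ loss of about 10 to 17\%. Fits that assign the whole $J/\Psi$
modification to nuclear gluons\cite{kusina} would count this loss as
shadowing. Equation~(\ref{ground}) gives the minimum correction in each
rapidity bin from measured quantities.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$D_2$ & 0.9 & 0.8 & 0.7 & 0.6 & 0.5\\
\hline
$J/\Psi$ & 0.969 & 0.937 & 0.903 & 0.867 & 0.828\\
$\Upsilon(1S)$ & 0.974 & 0.946 & 0.916 & 0.885 & 0.850\\
\hline
\end{tabular}
\caption{Upper limit $F(D_2)$ on the ground-state dissociation factor.}
\label{bound}
\end{table}

\section{$J/\Psi$, $\Psi(2S)$, $\Upsilon(1S)$, $\Upsilon(2S)$,
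$\Upsilon(3S)$ production in p-Pb collisions at 8.16 TeV}

We first give all five dissociation factors explicitly for a Bjorken
expansion\cite{bjorken}. There $\kappa\propto T^3\propto1/t$, so
$k=\lambda(y)/t$ for $0<t<\tau$. At fixed transverse area $\lambda(y)$ is
proportional to $(dN_{ch}/dy)/m\omega$. Equation~(\ref{gauss}) reduces to
Kummer's equation, with solution
$f=te^{-i\omega t}M(1+\lambda,2,2i\omega t)$, where $M={}_1F_1$. The
identities $\frac{d}{dz}[zM(a,2,z)]=M(a,1,z)$ and
$M(a,b,z)=e^zM(b-a,b,-z)$ give
\[
u=e^{i\omega t}M(-\lambda,1,-2i\omega t),\qquad
v=e^{-i\omega t}M(\lambda,1,2i\omega t).
\]
The second formula follows from the first by reversing the signs of $\omega$
and $\lambda$. With $\theta=2\omega\tau$, the direct cross sections are
\begin{equation}
\label{bj}
\frac{d\sigma_{pPb\to nS}}{dy}=208\,R_{\rm cold}(y)\left\langle
\frac{|M(\lambda,1,i\theta)|^{2n-2}}{|M(-\lambda,1,i\theta)|^{2n-2+2\nu}}
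\right\rangle\frac{d\sigma_{pp\to nS}}{dy}.
\end{equation}

No initial time is needed in Eq.~(\ref{bj}), because the pair is small while
the density is large. The series for $M$ gives
\begin{equation}
\ln S_{nS}=-2\lambda(y)\,(2n-2+\nu)\int_0^\theta\frac{1-\cos z}{z}dz
+O(\lambda^2).
\end{equation}
At large $\theta$ the integral approaches $\ln(\tau/\tau_0)$, with
$\tau_0=e^{-\gamma_E}/2\omega\simeq0.2$ fm for $2\omega=M_{2S}-M_{1S}$. This
is the logarithmic law of the comover model\cite{ferreiro}, with its starting
time now determined. The suppression is stronger in the Pb direction, where
the multiplicity is larger.

We now return to an arbitrary medium. Equation~(\ref{geom}) gives
$D_3=E[x^2]$. Since $0\le x\le1$,
\begin{equation}
\label{moment}
D_3=D_2^2+{\rm Var}(x),\qquad D_2^2\le D_3\le D_2\le1 .
\end{equation}
This completes the proof of Eq.~(\ref{main}). A medium without fluctuations
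gives $D_3=D_2^2$. A mixture of vacuum ($x=1$) and the pulse with $K=1/2$
($x=0$) gives $D_3=D_2$. Both limits are therefore sharp.

The upper limit requires all-or-nothing fluctuations. Suppose instead that
the opacity $\eta=-\ln x$ has a log-concave density $g$ under $E$. This
includes exponential and truncated Gaussian densities, and gamma densities
with shape parameter at least one. Then
\begin{equation}
\label{logc}
D_3\le\frac{D_2}{2-D_2}.
\end{equation}
The proof uses the standard sign-change method\cite{kpb}. Choose
$g_0=ce^{-c\eta}$ with $c/(c+1)=D_2$, so that $g$ and $g_0$ give the same
means of 1 and $x$. Since $\ln(g/g_0)$ is concave, the set where $g\ge g_0$
is an interval, with end points $\eta_1\le\eta_2\le\infty$. The polynomial
$(x-e^{-\eta_1})(x-e^{-\eta_2})$ is nonpositive on this interval and
nonnegative outside it. Its integral against $g-g_0$ is thus at most zero.
Only the $x^2$ term contributes, so $E[x^2]\le c/(c+2)$, which is
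Eq.~(\ref{logc}). Equality holds for $g=g_0$.

With feed-down, we take $E$ with the weight $S_{1S}h_1$. Then $D_2=E[x']$ and
$D_3=E[qx'^2]$, where $q=h_1h_3/h_2^2$. We still have $x'\le1$, because
$h_1-xh_2$ decreases with $x$ and equals $0.12(1-p)$ at $x=1$. From
Eq.~(\ref{h}),
\begin{align}
10^4(h_1h_3-h_2^2)={}&(231-24x+44x^2)-(80-2x-76x^2)p\nonumber\\
&-(300-20x-31x^2)p^2 .
\end{align}
The right side is at most 251 and $h_2\ge0.63$, so $q<1.07$. The combination
$h_1h_3-0.98h_2^2$ is concave in $p$ and positive at $p=0$. At $p=1$ it is at
least $-0.015+0.02(0.93)^2>0$. Hence $q>0.98$.

Let $\rho_n$ be the $\Upsilon(nS)/\Upsilon(1S)$ ratio in p-p collisions and
$Q=D_3/D_2^2$. The inclusive cross sections then obey
\begin{equation}
\label{three}
\frac{d\sigma_{pPb\to\Upsilon(3S)}}{dy}=Q\,\frac{\rho_3}{\rho_2^2}\,
\frac{(d\sigma_{pPb\to\Upsilon(2S)}/dy)^2}{d\sigma_{pPb\to\Upsilon(1S)}/dy},
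\qquad 0.98\le Q\le\frac{1.07}{D_2(2-D_2)} .
\end{equation}
The lower limit holds for all fluctuations. The upper limit assumes a
log-concave density for $-\ln x'$, and becomes $1.07/D_2$ without that
assumption. For $D_2\ge0.8$ the range in Eq.~(\ref{three}) lies within
$0.98\le Q\le1.12$.

Table~\ref{data} compares Eq.~(\ref{three}) with experiment. The derivation
does not refer to the colliding nuclei, so oxygen data are included. No
parameter is fitted to nuclear collisions. All six measurements agree with
the predicted range within one combined standard deviation, neglecting
correlations, but the errors are large.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
System & Measured $D_2$ & Predicted $D_3$ & Measured $D_3$\\
\hline
p-Pb 8.16 TeV, $y>0$\cite{lhcbU} & $0.86\pm0.15$ & 0.72--0.81 (0.26) & $0.81\pm0.15$\\
p-Pb 8.16 TeV, $y<0$\cite{lhcbU} & $0.91\pm0.21$ & 0.81--0.89 (0.38) & $0.44\pm0.15$\\
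p-Pb 5.02 TeV\cite{cmspPb} & $0.87\pm0.06$ & 0.74--0.82 (0.10) & $0.67\pm0.07$\\
p-O 9.62 TeV\cite{lhcbO} & $0.81\pm0.13$ & 0.64--0.73 (0.21) & $0.54\pm0.18$\\
O-O 5.36 TeV\cite{cmsO} & $0.664\pm0.055$ & 0.43--0.53 (0.07) & $0.39\pm0.08$\\
O-O 5.36 TeV\cite{lhcbO} & $0.50\pm0.10$ & 0.25--0.36 (0.10) & $0.45\pm0.16$\\
\hline
\end{tabular}
\caption{$\Upsilon$ double ratios. The number in parentheses is the error
$2D_2\,\delta D_2$ inherited from $D_2$. The 5.02 TeV row is formed from the
published nuclear modification factors, with statistical errors only.}
\label{data}
\end{table}

For absolute cross sections we take $\rho_3=0.137$ and $\rho_2=0.328$ (0.325)
at forward (backward) rapidity\cite{lhcbU}, constant within each window. For
$1.5<y<4$ the measured $\Upsilon(1S)$ and $\Upsilon(2S)$ cross sections are
22.8 and 6.4 $\mu$b. Equation~(\ref{three}) gives 2.2--2.5 $\mu$b for
$\Upsilon(3S)$, and LHCb finds $2.5\pm0.4\pm0.3$ $\mu$b. For $-5<y<-2.5$ the
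inputs are 20.3 and 6.0 $\mu$b. The result is 2.3--2.5 $\mu$b, and LHCb finds
$1.2\pm0.3\pm0.2$ $\mu$b. Each prediction has a statistical error of
0.4 $\mu$b, so on statistical errors alone the backward measurement is low by
about two standard deviations. The ratio $2.47\times0.0064$ of
Ref.~\cite{lsk17}, which uses no measured excited-state yields, gives 0.36
and 0.32 $\mu$b.

The mixed hybrid factor 2.47 multiplies the p-p and p-Pb cross sections
alike, and cancels in $D_n$. A hybrid component in $\Upsilon(3S)$ could
appear instead as extra dissociation, which would lower $Q$. The present data
do not establish such an effect.

The double ratio also limits how briefly the medium can act. Suppose that in
every event $\kappa$ vanishes after $\tau\le\pi/2\omega$. Write
$\dot f/\omega f=a+ib$. Equation~(\ref{gauss}) gives
\[
\dot a=-\omega(1+a^2-b^2)\ge-\omega(1+a^2),
\]
and $a\to+\infty$ as $t\to0$. Hence $a(\tau)\ge\cot\omega\tau$. Since
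$x=[a^2+(b-1)^2]/[a^2+(b+1)^2]$,
\[
\frac{1-x}{1+x}=\frac{2b}{1+a^2+b^2}\le\frac1{\sqrt{1+a^2}}\le\sin\omega\tau .
\]
This is a lower limit on $x$ in each event, so it also holds for the mean:
\begin{equation}
\label{time}
\tau\ge\frac1\omega\arcsin\frac{1-D_2}{1+D_2},
\end{equation}
however large $\kappa$ may be. A pulse at $t=\tau$ that sets
$b=1/\sin\omega\tau$ attains the limit. The bound applies to prompt
charmonium because there $x'\ge x$. For $D_2=0.7$ and $2\omega=589$ MeV it
requires $\tau\gtrsim0.12$ fm. At $y>1.5$ the pair crosses the Pb nucleus in
less than $10^{-3}$ fm of proper time, so in this model no strength of
nuclear absorption can produce the forward suppression. This is a sharp form
of the usual formation-time argument\cite{alice}.

Finally we examine the assumptions. Equations~(\ref{moment}) and
(\ref{logc}) use only that $\phi$ is a bounded Gaussian, since
Eq.~(\ref{laplace}) then gives a geometric sequence with $|(s-1)/s|\le1$.
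They remain exact for any real $\gamma(t)r^2$ term. The bounds
(\ref{ground}), (\ref{three}) and (\ref{time}) were derived for $\gamma=0$.

The inequality $D_3\ge D_2^2$ for direct yields also survives the leading
regeneration term, if the octet P wave has index $\nu+1$ and a real $r^2$
potential, possibly zero. Each of the two color transitions multiplies the
radial function by $r$. The regenerated $\phi$ is therefore $r^2$ times a
Gaussian, which at lowest order in $\kappa$ has $|(s-1)/s|=1$. Differentiating
Eq.~(\ref{laplace}) with respect to $s$ shows that the added yield $G_j$ is a
positive superposition of terms $|\alpha+\beta j|^2$. It changes
$\langle S_{1S}\rangle\langle S_{3S}\rangle-\langle S_{2S}\rangle^2$ by
$\langle G_0-2G_1+G_2\rangle\ge0$ at order $\kappa^2$. We have no such result
at higher orders, or for the recombination of independently produced quarks.

The dependence on the potential can only be estimated. For any potential a
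weak, slowly varying $\kappa$ gives
$S_{nS}\simeq\exp(-\langle r^2\rangle_{nS}\int\kappa\,dt)$. Without
fluctuations, the Buchm\"uller-Tye radii give $S_{1S}=D_2^{0.32}$ for
$J/\Psi$ and $D_2^{0.27}$ for $\Upsilon(1S)$. These exponents are close to
the values $\nu/2=0.30$ and 0.26 that Eq.~(\ref{ground}) gives near $D_2=1$.
The same radii give $D_3=D_2^{2.6}$, which is 9\% below $D_2^2$ at
$D_2=0.86$. A model error of about 10\% should therefore be added to
Eq.~(\ref{three}) in p-Pb collisions, and a larger one in O-O collisions.

\section{Conclusions}

We have replaced the constant suppression factor of Ref.~\cite{lsk17} by an
exact state-dependent solution, Eq.~(\ref{geom}), which gives all five
dissociation factors in closed form for a Bjorken expansion. Numerical
calculations treat one medium at a time. The bounds derived here cover every
medium history at once, and each is attained for direct production. From the
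$2S/1S$ double ratio they give the minimum final-state loss of $J/\Psi$ and
$\Upsilon(1S)$, the minimum duration of the interaction, and the allowed
range of the $\Upsilon(3S)$ cross section.

This generality requires a solvable potential, and it omits the higher-order
and regeneration terms that Refs.~\cite{stv,twvr} treat numerically. We have
not calculated $R_{\rm cold}$ or the p-p cross sections. A measurement of
$d\sigma/dy$ for $\Upsilon(3S)$ at backward rapidity would be the most direct
test of Eq.~(\ref{three}).

\end{document}
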